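\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{theoremletters}{Theorem}
\renewcommand{\thetheoremletters}{\Alph{theoremletters}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\cB}{\overline{\mathbb{B}}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\av}{av}

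\begin{document}

\title[Carleson measures with no strings attached]{Carleson measures for Hardy--Orlicz and Bergman--Orlicz spaces, with no strings attached}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We will describe all measures $\mu$ for which the Hardy--Orlicz space, or a weighted Bergman--Orlicz space, generated by a Young function $F$ on the unit ball of $\mathbb{C}^n$ embeds into the Orlicz space $L_G(\mu)$. Nothing is assumed about the growth of $F$ and $G$ or about their relative position. The answer is a single integral condition, read off from truncated generalized Young conjugates, and it gives the norm of the embedding up to constants independent of $F$ and $G$. The proof combines the inductive argument used by Kiwerski and Tomaszewski for pointwise multipliers with a covering lemma that supplies uniformly bounded holomorphic test functions. This closes the gap between the necessary and the sufficient conditions of Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza [Mem. Amer. Math. Soc. {\bf 207} (2010), no.~974]. As applications, we will characterize bounded and compact composition operators, identify the pointwise multipliers between Bergman--Orlicz spaces, and show that testing on one window at a time decides the embedding $H^F \hookrightarrow L_F(\mu)$, for finite-valued $F$, exactly when $F$ is doubling. A few open questions are collected at the end.
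\end{abstract}

\maketitle
\tableofcontents

\section{{\bf Introduction}}

\noindent
1.a.\,\,{\bf Goals.}
We want to know for which measures $\mu$ on the unit ball $\B$ of $\mathbb{C}^n$ the Hardy--Orlicz space $H^F$, or the weighted Bergman--Orlicz space $A^F_\alpha$, is contained in the Orlicz space $L_G(\mu)$. The point is that $F$ and $G$ are two \emph{arbitrary} Young functions.

We begin with the classical answer and with the reasons why it does not carry over. (All notation is explained in Section~\ref{SEC:Toolbox}. For now, $S$ stands for a Carleson window, $\sigma$ for the normalized measure on the sphere and $v_\alpha$ for the normalized weighted volume.)

\medskip\noindent
1.b.\,\,{\bf Back to Hardy spaces.}
For power functions on the disc, the matter was settled in \cite{Car62}, \cite{Dur69}, \cite{Vid88} and \cite{Lue91}.

\medskip\noindent
{\bf Theorem.} (Carleson, 1962; Duren, 1969; Videnski\u{\i}, 1988; Luecking, 1991).
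{\it If $p \leqslant q$, then $H^p \hookrightarrow L_q(\mu)$ if, and only if, $\mu(S)^{1/q} \leqslant C\sigma(S)^{1/p}$ for all windows $S$. If $q<p$, then $H^p \hookrightarrow L_q(\mu)$ if, and only if, the function $\zeta \mapsto \sup_{S \ni \zeta} \mu(S)/\sigma(S)$ belongs to $L_{p/(p-q)}(\sigma)$.}

\medskip
Carleson's theorem was taken to several variables by H\"ormander \cite{Hor67}. Bergman spaces were treated by Hastings \cite{Has75} and Luecking \cite{Lue93}, among others, and Bergman spaces with radial doubling weights by Pel\'aez and R\"atty\"a \cite{PR15}.

Two features of these results disappear in the Orlicz scale. The first is the dichotomy between $p \leqslant q$ and $q<p$, because the quotient $G/F$ may rise and fall infinitely often. The second is homogeneity. If $F$ is not doubling, then a test function which is twice too large on a tiny set may already be useless.

\medskip\noindent
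1.c.\,\,{\bf One gap.}
Carleson embeddings of Hardy--Orlicz spaces were studied systematically by Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza in \cite{LLQR10}, for $n=1$ and $F=G$. They found that the \emph{one-window condition}
\begin{equation}\label{EQ:one window}
\sup_S \frac{\norm{\one_S}_{L_G(\mu)}}{\norm{\one_S}_{L_F(\sigma)}} < \infty
\end{equation}
is necessary and that a stronger condition is sufficient, and they gave a similar pair of conditions for compactness. In general, the necessary and the sufficient conditions do not meet. Results of the same shape were obtained for Bergman--Orlicz spaces in \cite{LLQR13} and on the ball by Charpentier \cite{Cha11}, \cite{Cha13}; see also \cite{MR15} for Hardy spaces built on symmetric spaces. For $F \neq G$, characterizations were found by Sehba \cite{Seh18}, \cite{Seh} and by Dje and Sehba \cite{DS21}, under growth assumptions and under comparison assumptions which imitate one of the cases $p \leqslant q$ and $q<p$. To the best of our knowledge, the following question has remained open, even on the disc and even for $F=G$.

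\medskip\noindent
{\bf Problem.}
{\it Given two arbitrary Young functions $F$ and $G$, describe in geometric terms the measures $\mu$ for which $H^F$, or $A^F_\alpha$, embeds boundedly, or compactly, into $L_G(\mu)$.}

\medskip\noindent
1.d.\,\,{\bf Overview.}
We will solve this problem for the spaces $H^F_v$ associated with any radial doubling measure $v$ on the closed ball. The choice $v=\sigma$ gives $H^F$ and the choice $v=v_\alpha$ gives $A^F_\alpha$.

\begin{theoremletters}[Theorems~\ref{THM:main} and \ref{THM:compact}]\label{THM:A}
For $\lambda>0$, let $g_\lambda(z)$ be the supremum of those $s$ for which
\[
F(s)v(S) \leqslant 1 \qquad\text{and}\qquad F(s)v(S) < G(s/\lambda)\mu(S)
\]
for some window $S \ni z$, with $\sup\emptyset=0$. Then $H^F_v \hookrightarrow L_G(\mu)$ if, and only if,
\[
K(\mu) \coloneqq \inf\Big\{\lambda>0 \colon \int G(g_\lambda/\lambda)\,d\mu \leqslant 1\Big\}
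\]
is finite. The norm of the embedding is comparable to $K(\mu)$, with constants independent of $F$, $G$ and $\mu$. For finite $\mu$, the embedding is compact if, and only if, $K(\mu|_{\{\abs{z}>\rho\}}) \to 0$ as $\rho \to 1^-$.
\end{theoremletters}

Thus, one solves a scalar inequality for each window and then computes one integral. Both halves of the classical dichotomy come out of this one formula (Example~\ref{EX:powers}), and it is just as easy to use for exponential functions (Example~\ref{EX:exp}). It also describes bounded and compact composition operators.

For standard Bergman--Orlicz spaces the generalized Young conjugate $G \ominus F$, and its truncations $G \ominus_a F$, appear in the answer itself.

\begin{theoremletters}[Theorems~\ref{THM:Bergman} and \ref{THM:multipliers}]\label{THM:B}
Let $\{D_j\}$ be a partition of $\B$ into cells of unit size in the Bergman metric, and let $a_j = F^{-1}(1/v_\alpha(D_j))$.
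\begin{itemize}
\item[(1)] $A^F_\alpha \hookrightarrow L_G(\mu)$ if, and only if, $\sum_j v_\alpha(D_j)\big(\tfrac{\mu(D_j)}{v_\alpha(D_j)}G \ominus_{a_j} F\big)(t)<\infty$ for some $t>0$.
\item[(2)] The spaces of pointwise multipliers are $M(A^F_\alpha,A^G_\alpha) = A^{G \ominus F}_\alpha$ and $M(H^F,H^G) = H^{G \ominus F}$.
\end{itemize}
\end{theoremletters}

The last result shows that the gap described in 1.c is not caused by a few exotic Young functions.

\begin{theoremletters}[Theorem~\ref{THM:one window}]\label{THM:C}
Let $F=G$ be finite-valued. Condition \eqref{EQ:one window} characterizes the finite measures with $H^F \hookrightarrow L_F(\mu)$ if, and only if, $F$ is doubling near infinity.
\end{theoremletters}

\noindent
1.e.\,\,{\bf Key ideas.}
Let us separate what is borrowed from what is added.

$\bigstar$ The scheme of the proof comes from Kiwerski and Tomaszewski \cite{KT24}, who build on Djakov and Ramanujan \cite{DR00} and on Le\'snik and Tomaszewski \cite{LT17}. To describe pointwise multipliers, they test on a function which is extremal in the truncated Young inequality. Its norm is not known in advance, so they assemble it from small pieces and use the boundedness of the operator to restore the bound after each piece. We regard $\mu$ as a multiplier and the windows as the pieces. The truncation level now depends on the window, and this is what merges the cases $p \leqslant q$ and $q<p$.

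$\bigstar$ The extremal function is not holomorphic. Following Luecking \cite{Lue93}, we replace it by a sum of holomorphic bumps with random signs. The tails of the bumps add up to a Marcinkiewicz function, which for disjoint windows lies in every $L_p$ with $p<\infty$ (cf. \cite{FS71}), but has no uniform bound. For rapidly growing $F$ this is fatal. Outer functions offer a way out for Hardy spaces on the disc, but not for Bergman spaces and not in several variables.

$\bigstar$ Our main new tool is Lemma~\ref{LEM:covering}. It covers any finite union of windows, at the cost of a constant factor in measure, by windows whose Marcinkiewicz function is \emph{bounded}. Wherever the tails begin to pile up, we place an additional window, which then prevents smaller windows from being selected there.

$\bigstar$ In the sufficiency part we dominate a holomorphic function by its averages over windows. This idea is classical (cf. \cite{Hor67} and, for doubling weights, \cite{PR15}).

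\medskip\noindent
1.f.\,\,{\bf Outline.}
Section~\ref{SEC:Toolbox} fixes the notation and lists the standard facts we use. Section~\ref{SEC:Main} contains the covering lemma, the passage between step functions and holomorphic functions, and the two embedding theorems. Section~\ref{SEC:Applications} deals with compactness, composition operators, multipliers and the one-window condition. Section~\ref{SEC:Next} lists some questions that we leave open.

\section{{\bf Toolbox}}\label{SEC:Toolbox}

Our references for function theory on the ball are the books of Rudin \cite{Rud80} and Zhu \cite{Zhu05}.

\subsection{Young functions and their conjugates}

A {\bf Young function} is a convex, left-continuous function $F \colon [0,\infty) \to [0,\infty]$ with $F(0)=0$, which is neither identically zero nor identically infinite on $(0,\infty)$. We put $F(\infty)=\infty$, $0\cdot\infty=0$ and $F^{-1}(y) \coloneqq \max\{s \colon F(s) \leqslant y\}$ for $0<y<\infty$. The inequality $F(\theta t) \leqslant \theta F(t)$ for $0 \leqslant \theta \leqslant 1$ will be quoted simply as \emph{convexity}.

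The {\bf Orlicz space} $L_F(\mu)$ carries the norm $\norm{f}_{F,\mu} \coloneqq \inf\{\lambda>0 \colon \int F(\abs{f}/\lambda)\,d\mu \leqslant 1\}$. We have
\begin{equation}\label{EQ:norm-modular}
\norm{f}_{F,\mu} \leqslant 1 \iff \int F(\abs{f})\,d\mu \leqslant 1,
\qquad
\norm{f}_{F,\mu} \leqslant \max\Big\{1,\int F(\abs{f})\,d\mu\Big\}.
\end{equation}
As in \cite{KT24}, the {\bf generalized Young conjugate} and its {\bf truncation} at a level $a$ with $F(a)<\infty$ are
\[
(G \ominus F)(t) \coloneqq \sup_{F(s)<\infty}\{G(st)-F(s)\},
\qquad
(G \ominus_a F)(t) \coloneqq \sup_{0 \leqslant s \leqslant a}\{G(st)-F(s)\}.
\]
If $G \ominus F$ is infinite on all of $(0,\infty)$, then the spaces it generates are $\{0\}$.

\subsection{Windows and doubling measures}

Let $\Sp$ be the boundary of $\B$. The symmetric function $d(z,w) \coloneqq \abs{1-\langle z,w\rangle}^{1/2}$ satisfies the triangle inequality on $\cB$ and is a metric on $\Sp$ (see \cite[Proposition~5.1.2]{Rud80}). The {\bf window} with centre $\zeta \in \Sp$ and radius $r>0$ is the relatively open set
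\[
S = S(\zeta,r) \coloneqq \{z \in \cB \colon d(z,\zeta)<r\}.
\]
We write $\zeta_S$ and $r_S$ for its centre and radius, and $aS \coloneqq S(\zeta_S,ar_S)$. Note that $1-\abs{z}<r_S^2$ on $S$ and that $S=\cB$ when $r_S \geqslant 2$. Vitali's lemma holds with the usual proof: every finite family of windows has a pairwise disjoint subfamily whose triples cover its union.

Throughout, $v$ is a {\bf radial doubling measure}. By this we mean a unitarily invariant Borel probability measure on $\cB$ such that $v(2S) \leqslant \Delta v(S)$ for all windows $S$. The number $V(r) \coloneqq v(S(\zeta,r))$ is positive and does not depend on $\zeta$. We fix the least integer $N$ with $2^N \geqslant 2\Delta$, so that
\begin{equation}\label{EQ:doubling}
V(R) \leqslant (2R/r)^N V(r) \qquad\text{for } 0<r \leqslant R.
\end{equation}
The average of a function $h$ over a set $D$ with respect to $v$ is denoted by $\av_D h$.

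\begin{notation}
We write $A \preccurlyeq B$ if $A \leqslant CB$, and $A \approx B$ if also $B \preccurlyeq A$. Unless stated otherwise, all constants depend only on $n$ and $\Delta$ (or on $n$ and $\alpha$, when $v=v_\alpha$). In particular, they do not depend on Young functions.
\end{notation}

The main examples are $\sigma$ and $dv_\alpha = c_\alpha(1-\abs{z}^2)^\alpha\,d\mathrm{vol}$ with $\alpha>-1$. For $r \leqslant 2$, they satisfy $V(r) \approx r^{2n}$ and $V(r) \approx r^{2(n+1+\alpha)}$, respectively. Comparing $\sigma$-measures, one obtains the following {\bf counting estimates} for $0<\rho \leqslant 2$. A $\rho$-separated subset of $(\Sp,d)$ has $\preccurlyeq 1+(r/\rho)^{2n}$ points in any window of radius $r$, and a maximal one has $\approx \rho^{-2n}$ points in total.

\subsection{Spaces of holomorphic functions}

Put $f_r(z) \coloneqq f(rz)$. The space $H^F_v$ consists of the holomorphic functions on $\B$ with
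\[
\norm{f}_{H^F_v} \coloneqq \sup_{0<r<1}\norm{f_r}_{F,v}<\infty.
\]
We write $H^F \coloneqq H^F_\sigma$ and $A^F_\alpha \coloneqq H^F_{v_\alpha}$. By Fatou's lemma, this norm is lower semicontinuous under locally uniform convergence.

Let $A(\B)$ be the ball algebra. Since $f_r$ is an average of the rotations $f(e^{i\theta}\cdot)$, Jensen's inequality and Fatou's lemma give $\norm{f}_{H^F_v} = \norm{f}_{F,v}$ for $f \in A(\B)$. The same equality holds for all holomorphic $f$ if $v=v_\alpha$. If $v=\sigma$, it holds for all $f \in H^1$, identified with their boundary values, and $H^F \subset H^1$.

We will need the growth estimate
\begin{equation}\label{EQ:growth}
\abs{f(z)}^{1/2} \leqslant \Big(\frac{2}{1-\abs{z}}\Big)^n \int_{\Sp}\abs{f}^{1/2}\,d\sigma
\qquad (f \in A(\B),\ z \in \B)
\end{equation}
(see \cite[Theorem~7.2.5]{Rud80}). Recall also that the kernel $P(z,\xi) \coloneqq (1-\abs{z}^2)^n d(z,\xi)^{-4n}$ reproduces functions from $A(\B)$ when integrated against $\sigma$ (see \cite[Section~3.3]{Rud80}).

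\subsection{Bergman metric}\label{SUB:Bergman metric}

Here $v=v_\alpha$. Let $D(z,R)$ be the ball in the Bergman metric. The following facts can be found in \cite[Chapters~1 and 2]{Zhu05}. For fixed $R$, we have $v(D(z,R)) \approx (1-\abs{z})^{n+1+\alpha}$, and $d(z,w)^2 \approx 1-\abs{w} \approx 1-\abs{z}$ for $w \in D(z,R)$. Moreover, $\abs{f(z)} \preccurlyeq \av_{D(z,1)}\abs{f}$ for holomorphic $f$. Consequently, $D(z,1)$ lies in a window $S_z$ such that
\begin{equation}\label{EQ:Sz}
v(S_z) \approx (1-\abs{z})^{n+1+\alpha}
\qquad\text{and}\qquad
\abs{f(z)} \preccurlyeq \av_{S_z}\abs{f}.
\end{equation}
Finally, $\B$ has a Borel partition into {\bf cells} $D_j$ with $D(z_j,1/4) \subset D_j \subset D(z_j,1)$, such that the balls $D(z_j,2)$ have bounded overlap. We fix one such partition.

\subsection{Bumps}

To each window $S=S(\zeta,r)$ we attach two functions on $\cB$, namely,
\[
b_S(z) \coloneqq \Big(\frac{r^2}{r^2+1-\langle z,\zeta\rangle}\Big)^N
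\qquad\text{and}\qquad
\beta_S(z) \coloneqq \Big(\frac{r}{r+d(z,\zeta)}\Big)^{2N}.
\]
Since $1-\langle z,\zeta\rangle$ has non-negative real part, $b_S \in A(\B)$ and
\begin{equation}\label{EQ:b beta}
\beta_S \leqslant \abs{b_S} \leqslant 4^N\beta_S,
\qquad
\beta_S \geqslant (1+a)^{-2N} \ \text{ on } aS.
\end{equation}
By the triangle inequality,
\begin{equation}\label{EQ:Harnack}
\beta_S(z) \leqslant 4^N\beta_S(w) \qquad\text{whenever } d(z,w) \leqslant r_S.
\end{equation}
Moreover, $\beta_S \leqslant \beta_S^{1/2} \leqslant 2^N\sum_{j \geqslant 0}2^{-jN}\one_{2^jS}$ and $2^{-jN}v(2^jS) \leqslant 2^{-j}v(S)$. Hence, for $h \geqslant 0$,
\begin{equation}\label{EQ:bump integral}
\int h\beta_S^{1/2}\,dv \leqslant 2^{N+1}v(S)\max_{j \geqslant 0}\av_{2^jS}h,
\qquad
\int\beta_S\,dv \leqslant 2^{N+1}v(S).
\end{equation}
(The maximum exists because $2^jS=\cB$ for large $j$.)

\begin{lemma}[Tails]\label{LEM:tails}
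Let $z \in \cB$ and $r>0$. Further, let $\mathcal{F}$ be a family of pairwise disjoint windows such that $r_S \leqslant r \leqslant r_S+d(z,\zeta_S)$ for all $S \in \mathcal{F}$. Then
\[
\sum_{S \in \mathcal{F}}\beta_S(z) \leqslant C_0 \coloneqq 2^{N+1}\Delta^2.
\]
In particular, this holds for all $z$ if the windows are disjoint and have the same radius.
\end{lemma}

\begin{proof}
For $j \geqslant 0$, let $\mathcal{F}_j$ consist of those $S$ with $2^jr \leqslant r_S+d(z,\zeta_S)<2^{j+1}r$. For such $S$, by \eqref{EQ:doubling},
\[
\beta_S(z) \leqslant 2^{-jN}\Big(\frac{r_S}{2^jr}\Big)^N \leqslant 2^{N-jN}\frac{v(S)}{V(2^jr)}.
\]
All members of $\mathcal{F}_j$ lie in the window of radius $2^{j+2}r$ concentric with any one of them. So their measures add up to at most $\Delta^2V(2^jr)$. It remains to sum over $j$.
\end{proof}

\section{{\bf Main results}}\label{SEC:Main}

\subsection{A covering lemma}

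According to Lemma~\ref{LEM:tails}, a sum of bumps over disjoint windows can be large at $z$ only if windows of many different sizes approach $z$. The next result shows that this can always be avoided.

\begin{lemma}[Covering with bounded tails]\label{LEM:covering}
Let $O$ be a finite union of windows. Then there is a finite family $\mathcal{F}$ of pairwise disjoint windows such that
\begin{itemize}
\item[(1)] $O \subset \bigcup_{S \in \mathcal{F}}4S$;
\item[(2)] $\sum_{S \in \mathcal{F}}v(S) \leqslant 2v(O)$;
\item[(3)] $\sum_{S \in \mathcal{F}}\beta_S(z) \preccurlyeq 1$ for every $z \in \cB$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $O=\bigcup_{R \in \mathcal{R}}R$ with $\mathcal{R}$ finite. Let $\mathcal{R}_k$ consist of those $R$ with $2^{-k} \leqslant r_R<2^{1-k}$, and choose integers $k_0 \leqslant k_1$ so that $\mathcal{R}_k$ is empty for $k \notin [k_0,k_1]$. Put $L \coloneqq 2^{3N+2}$.

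{\bf Step 1: Selection.}
We proceed in stages $k=k_0,\dots,k_1$. Let $\psi_k$ be the sum of $\beta_S$ over all windows selected before stage $k$, so that $\psi_{k_0}=0$. Call $\zeta \in \Sp$ a \emph{candidate at stage $k$} if
\[
\zeta \text{ is the centre of a member of } \mathcal{R}_k
\qquad\text{or}\qquad
\psi_k(\zeta) \geqslant L.
\]
As long as some candidate $\zeta$ lies outside $2S$ for every window $S$ selected so far (at this or an earlier stage), we pick one such $\zeta$ and select $S(\zeta,2^{-k})$.

For such $\zeta$ and $S$ we have $d(\zeta,\zeta_S) \geqslant 2r_S \geqslant r_S+2^{-k}$. Therefore the selected windows are pairwise disjoint. Since $V(2^{-k})>0$, each stage terminates. When stage $k$ is over,
\begin{equation}\label{EQ:covered}
\text{every candidate at stage $k$ lies in $2S$ for a selected $S$ with } r_S \geqslant 2^{-k}.
\end{equation}
Let $\mathcal{F}$ be the family of all selected windows and let $\psi \coloneqq \sum_{S \in \mathcal{F}}\beta_S$. Applying \eqref{EQ:covered} to the centre of $R \in \mathcal{R}_k$, we get $R \subset 4S$. This is (1). Note also that, by \eqref{EQ:Harnack},
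\begin{equation}\label{EQ:Harnack psi}
\psi_k(z) \leqslant 4^N\psi_k(w) \qquad\text{whenever } d(z,w) \leqslant 2^{-k}.
\end{equation}
{\bf End of Step 1.}

{\bf Step 2: The additional windows are cheap.}
A window selected at stage $k$ is either contained in a member of $\mathcal{R}_k$, or else $\psi \geqslant \psi_k \geqslant 4^{-N}L$ on it, by \eqref{EQ:Harnack psi}. Disjointness, Chebyshev's inequality and \eqref{EQ:bump integral} give
\[
\sum_{S \in \mathcal{F}}v(S)
\leqslant v(O)+\frac{4^N}{L}\int\psi\,dv
\leqslant v(O)+\frac12\sum_{S \in \mathcal{F}}v(S).
\]
This proves (2). {\bf End of Step 2.}

{\bf Step 3: The tails stop growing.}
Fix $z \in \cB$. By Lemma~\ref{LEM:tails}, a single stage contributes at most $C_0$ to $\psi(z)$. Thus we are done if $\psi_{k_1}(z)<4^NL$. Otherwise, let $k$ be the first index with $\psi_k(z) \geqslant 4^NL$. Then $k>k_0$ and $\psi_k(z) \leqslant 4^NL+C_0$.

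By \eqref{EQ:Harnack psi}, every $\zeta \in \Sp$ with $d(z,\zeta) \leqslant 2^{-k}$ is a candidate at stage $k$. By \eqref{EQ:covered}, no such point can be picked at a later stage. So the windows selected after stage $k$ satisfy $d(z,\zeta_S)>2^{-k}$, while those selected at stage $k$ have radius $2^{-k}$. Lemma~\ref{LEM:tails} with $r=2^{-k}$ applies to all of them together, and $\psi(z) \leqslant 4^NL+2C_0$. This proves (3). {\bf End of Step 3.}
\end{proof}

\subsection{Staircases and holomorphic functions}

By a {\bf staircase} we mean a function $\phi=\max_i s_i\one_{S_i}$ on $\cB$, built from finitely many windows $S_i$ and heights $s_i>0$. We associate with it the sets
\begin{equation}\label{EQ:Ok}
O_k \coloneqq \bigcup\{S_i \colon 2^k \leqslant s_i<2^{k+1}\} \qquad (k \in \mathbb{Z}),
\end{equation}
all but finitely many of which are empty. The following two lemmas let us pass from staircases to holomorphic functions and back.

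\begin{lemma}\label{LEM:test}
There is a constant $C_1$ with the following property. For every staircase $\phi$ there are finitely many functions $f_j \in A(\B)$ such that $\phi \leqslant \max_j\abs{f_j}$ on $\cB$ and, for every Young function $F$,
\[
\int F\Big(\frac{1}{C_1}\sum_j\abs{f_j}\Big)\,dv \leqslant \int F(\phi)\,dv.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{LEM:covering} to each non-empty $O_k$ and call the resulting family $\mathcal{F}_k$. Our functions are
\[
f_{k,S} \coloneqq 5^{2N}2^{k+1}b_S \qquad (S \in \mathcal{F}_k).
\]
By \eqref{EQ:b beta}, $\abs{f_{k,S}} \geqslant 2^{k+1}$ on $4S$. Hence $\phi \leqslant \max\abs{f_{k,S}}$.

By Lemma~\ref{LEM:covering} and \eqref{EQ:bump integral}, there is a constant $C$ such that the functions $\theta_k \coloneqq C^{-1}\sum_{S \in \mathcal{F}_k}\beta_S$ satisfy
\[
0 \leqslant \theta_k \leqslant 1
\qquad\text{and}\qquad
\int\theta_k\,dv \leqslant v(O_k).
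\]
Put $x \coloneqq \sum_k2^k\theta_k$. Then $\sum\abs{f_{k,S}} \preccurlyeq x$, so it is enough to estimate the integral of $F(x/4)$.

Fix a point at which $x>0$. Since $\theta_k \leqslant 1$, the terms with $2^k \leqslant x/4$ contribute at most $x/2$ to $x$. For the other terms, convexity gives $2^kF(x/4) \leqslant (x/4)F(2^k)$. Therefore
\[
\frac{x}{2}F(x/4) \leqslant \sum_{2^k>x/4}\theta_k2^kF(x/4) \leqslant \frac{x}{4}\sum_k\theta_kF(2^k).
\]
We divide by $x/2$ and integrate. As $\phi \geqslant 2^k$ on $O_k$, this yields
\[
\int F(x/4)\,dv
\leqslant \frac12\sum_kF(2^k)v(O_k)
\leqslant \frac12\int\sum_{2^k \leqslant \phi}F(2^k)\,dv
\leqslant \int F(\phi)\,dv,
\]
where the last step is convexity once more.
\end{proof}

\begin{lemma}\label{LEM:majorant}
There is a constant $C_2$ with the following property. For every $f \in A(\B)$ there are countably many windows $S_i$ and heights $s_i>0$ such that
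\begin{itemize}
\item[(1)] each $z \in \cB$ with $f(z) \neq 0$ lies in some $S_i$ with $\abs{f(z)} \leqslant C_2s_i$;
\item[(2)] $\sum_iF(s_i)v(S_i) \leqslant \int F(\abs{f})\,dv$ for every Young function $F$.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that there is a constant $c \geqslant 2$ such that every $z \in \cB$ lies in a window $S$ with
\begin{equation}\label{EQ:pointwise}
\abs{f(z)}^{1/2} \leqslant c\av_S\abs{f}^{1/2}.
\end{equation}
For $z \in \Sp$ this follows from the continuity of $f$. Otherwise, write $z=(1-r^2)\zeta$ with $\zeta \in \Sp$ and $0<r \leqslant 1$. Then $z \in R \coloneqq S(\zeta,2r)$. If $1-r^2/2 \leqslant \rho \leqslant 1$, then $1-\abs{z/\rho} \geqslant r^2/2$. So \eqref{EQ:growth}, applied to $(fb_R)_\rho$ at the point $z/\rho$, together with \eqref{EQ:b beta} gives
\[
\abs{f(z)}^{1/2} \preccurlyeq r^{-2n}\int_{\Sp}\abs{f(\rho\xi)}^{1/2}\beta_R(\rho\xi)^{1/2}\,d\sigma(\xi).
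\]
Put $\rho=\abs{w}$ and integrate with respect to $v$ over the shell $\Sigma \coloneqq \{w \colon \abs{w} \geqslant 1-r^2/2\}$. Since $v$ is unitarily invariant, we get
\[
r^{2n}v(\Sigma)\abs{f(z)}^{1/2} \preccurlyeq \int\abs{f}^{1/2}\beta_R^{1/2}\,dv.
\]
The windows of radius $r/2$ centred at the points of a maximal $r$-separated subset of $\Sp$ are disjoint and lie in $\Sigma$. By the counting estimates, $v(R) \preccurlyeq V(r/2) \preccurlyeq r^{2n}v(\Sigma)$. Now \eqref{EQ:bump integral} shows that \eqref{EQ:pointwise} holds with $S=2^jR$ for some $j \geqslant 0$.

For $k \in \mathbb{Z}$, the set $Q_k \coloneqq \{\abs{f} \geqslant c^22^k\}$ is compact. By \eqref{EQ:pointwise} and Vitali's lemma, there is a finite family $\mathcal{W}_k$ of disjoint windows whose triples cover $Q_k$ and which satisfy $\av_S\abs{f}^{1/2} \geqslant 2^{k/2}$. The points with $\abs{f} \leqslant 2^{k-2}$ contribute at most $2^{k/2}/2$ to this average, so
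\[
\sum_{S \in \mathcal{W}_k}v(S) \leqslant 2^{1-k/2}\int_{\{\abs{f}>2^{k-2}\}}\abs{f}^{1/2}\,dv.
\]
On the domain of integration, $F(2^{k-2}) \leqslant 2^{k-2}F(\abs{f})/\abs{f}$. Consequently,
\begin{align*}
\sum_k\sum_{S \in \mathcal{W}_k}F(2^{k-2})v(3S)
&\leqslant \frac{\Delta^2}{2}\int_{\{f \neq 0\}}\frac{F(\abs{f})}{\abs{f}^{1/2}}\sum_{2^k<4\abs{f}}2^{k/2}\,dv\\
&\leqslant 4\Delta^2\int F(\abs{f})\,dv.
\end{align*}
Take the windows $3S$, for $S \in \mathcal{W}_k$, with heights $2^{k-2}/(4\Delta^2)$. Then (2) holds by convexity. If $f(z) \neq 0$ and $k$ is the largest index with $z \in Q_k$, then $\abs{f(z)}<c^22^{k+1}$. Thus (1) holds with $C_2=32c^2\Delta^2$.
\end{proof}

\subsection{Carleson measures}

With the applications in mind, we allow $\mu$ to be any Borel measure on $\cB$ and we insert a Borel weight $u \colon \cB \to [0,\infty)$. The quantity to be computed is
\[
E(\mu,u) \coloneqq \sup\big\{\norm{uf}_{G,\mu} \colon f \in A(\B),\ \norm{f}_{F,v} \leqslant 1\big\}.
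\]
If $\mu(\Sp)=0$, then Fatou's lemma applied to the dilations $f_r$ shows that $E(\mu,u)$ is the norm of $f \mapsto uf$ from the whole of $H^F_v$ into $L_G(\mu)$. For a Borel set $D$ with $v(D)>0$, put
\[
G_D(t) \coloneqq \frac{1}{v(D)}\int_DG(tu)\,d\mu
\qquad\text{and}\qquad
a_D \coloneqq F^{-1}\big(1/v(D)\big).
\]

\begin{definition}[Active pairs]\label{DEF:active}
Let $\lambda>0$. A pair $(S,s)$, where $S$ is a window, is {\bf $\lambda$-active} if $s$ contributes a positive value to the supremum defining $(G_S \ominus_{a_S} F)(1/\lambda)$, that is, if
\[
0<s \leqslant a_S
\qquad\text{and}\qquad
G_S(s/\lambda)>F(s).
\]
With the convention $\sup\emptyset=0$, we put
\begin{align*}
g_\lambda(z) &\coloneqq \sup\{s \colon (S,s) \text{ is $\lambda$-active for some } S \ni z\},\\
K(\mu,u) &\coloneqq \inf\Big\{\lambda>0 \colon \int G(ug_\lambda/\lambda)\,d\mu \leqslant 1\Big\}.
\end{align*}
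\end{definition}

When $u=1$, we write $E(\mu)$ and $K(\mu)$. The function $g_\lambda$ is lower semicontinuous and does not increase with $\lambda$. So, by convexity, $K(\mu,u)$ is finite as soon as the above integral is finite for one $\lambda$.

\begin{theorem}[Carleson measures in the Orlicz scale]\label{THM:main}
Let $v$ be a radial doubling measure. Further, let $F$ and $G$ be two Young functions. Then $E(\mu,u) \approx K(\mu,u)$ for all $\mu$ and $u$. Moreover, if $E(\mu,u)$ is finite, then every staircase $\phi$ satisfies
\begin{equation}\label{EQ:transference}\tag{$\clubsuit$}
\norm{u\phi}_{G,\mu} \leqslant C_1E(\mu,u)\norm{\phi}_{F,v}.
\end{equation}
\end{theorem}

\begin{proof}
{\bf Proof of necessity.}
Suppose that $E \coloneqq E(\mu,u)$ is finite. We begin with \eqref{EQ:transference}. Take the functions $f_j$ from Lemma~\ref{LEM:test}. Using that lemma with the Young functions $F(\cdot/t)$, $t>0$, we see that $\lVert\sum_j\abs{f_j}\rVert_{F,v} \leqslant C_1\norm{\phi}_{F,v}$. Put $f_\varepsilon \coloneqq \sum_j\varepsilon_jf_j$ with $\varepsilon_j=\pm1$, and let $\mathbb{E}$ denote the average over all choices of signs. Since $f_j=\mathbb{E}(\varepsilon_jf_\varepsilon)$, we have $\phi \leqslant \max_j\abs{f_j} \leqslant \mathbb{E}\abs{f_\varepsilon}$. Hence
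\[
\norm{u\phi}_{G,\mu}
\leqslant \mathbb{E}\norm{uf_\varepsilon}_{G,\mu}
\leqslant E\max_\varepsilon\norm{f_\varepsilon}_{F,v}
\leqslant C_1E\norm{\phi}_{F,v}.
\]
Now fix $\lambda>(8\Delta^2+1)C_1E$. We will show in three steps that
\begin{equation}\label{EQ:goal}\tag{$\diamondsuit$}
\int G(ug_\lambda/\lambda)\,d\mu \leqslant 1.
\end{equation}

{\bf Step 1: Active pairs reverse the embedding.}
Let $\phi=\max_is_i\one_{S_i}$ be a staircase made of $\lambda$-active pairs. We claim that
\begin{equation}\label{EQ:reverse}
\int F(\phi/2)\,dv \leqslant 4\Delta^2\int G(u\phi/\lambda)\,d\mu.
\end{equation}
For each $k$, apply Vitali's lemma to the windows forming the set $O_k$ from \eqref{EQ:Ok}, and let $I_k$ be the set of selected indices. We have
\begin{align*}
\int F(\phi/2)\,dv
&\leqslant \sum_kF(2^k)v(O_k)\\
&\leqslant \Delta^2\sum_k\sum_{i \in I_k}F(s_i)v(S_i) &&(\text{by doubling})\\
&\leqslant \Delta^2\int\sum_k\sum_{i \in I_k}G(us_i/\lambda)\one_{S_i}\,d\mu &&(\text{the pairs are active}).
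\end{align*}
A given point $z$ lies in at most one $S_i$ with $i \in I_k$, and then $2^k \leqslant s_i \leqslant \phi(z)$ and $s_i<2^{k+1}$. So the heights which occur at $z$ add up to at most $4\phi(z)$. By convexity, the last integrand is at most $4G(u\phi/\lambda)$, and \eqref{EQ:reverse} follows. {\bf End of Step 1.}

{\bf Step 2: One window at a time.}
Let $(S_1,s_1),(S_2,s_2),\dots$ be any $\lambda$-active pairs. Put $\phi_0 \coloneqq 0$ and $\phi_m \coloneqq \max_{i \leqslant m}s_i\one_{S_i}$. We claim that
\begin{equation}\label{EQ:induction}
\int G(u\phi_m/\lambda)\,d\mu \leqslant 1
\end{equation}
for all $m$. This is trivial for $m=0$. If it holds for $m-1$, then $\norm{\phi_{m-1}}_{F,v} \leqslant 8\Delta^2$ by \eqref{EQ:reverse} and \eqref{EQ:norm-modular}. The truncation $s_m \leqslant a_{S_m}$ means precisely that $\norm{s_m\one_{S_m}}_{F,v} \leqslant 1$. Thus $\norm{\phi_m}_{F,v} \leqslant 8\Delta^2+1$, and \eqref{EQ:transference} gives $\norm{u\phi_m}_{G,\mu}<\lambda$. This implies \eqref{EQ:induction}. {\bf End of Step 2.}

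{\bf Step 3: Exhaustion.}
For each rational $y>0$, the set $\{g_\lambda>y\}$ is the union of the windows of all active pairs with $s>y$. By Lindel\"of's theorem, countably many of them suffice. Enumerating the pairs so obtained, we get $\phi_m \uparrow g_\lambda$ everywhere. (If there are no active pairs, then $g_\lambda=0$.) Since $G$ is left-continuous, \eqref{EQ:goal} follows from \eqref{EQ:induction} by monotone convergence. {\bf End of Step 3.}

We have shown that $K(\mu,u) \leqslant (8\Delta^2+1)C_1E$.

{\bf Proof of sufficiency.}
Let $\lambda$ be any number satisfying \eqref{EQ:goal}. Take $f \in A(\B)$ with $\norm{f}_{F,v} \leqslant 1$, and let $(S_i,s_i)$ be the pairs from Lemma~\ref{LEM:majorant}. Then $\sum_iF(s_i)v(S_i) \leqslant 1$ and, in particular, $s_i \leqslant a_{S_i}$ for all $i$. Let $J$ be the set of those $i$ for which the pair is not $\lambda$-active. If $i \in J$, then
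\[
\int_{S_i}G(us_i/\lambda)\,d\mu \leqslant F(s_i)v(S_i).
\]
If $i \notin J$, then $s_i \leqslant g_\lambda$ on $S_i$. By Lemma~\ref{LEM:majorant}(1), everywhere on $\cB$,
\[
G\Big(\frac{u\abs{f}}{C_2\lambda}\Big) \leqslant G(ug_\lambda/\lambda)+\sum_{i \in J}G(us_i/\lambda)\one_{S_i}.
\]
The $\mu$-integral of the right-hand side is at most $2$. Hence $\norm{uf}_{G,\mu} \leqslant 2C_2\lambda$, and so $E(\mu,u) \leqslant 2C_2K(\mu,u)$.
\end{proof}

Let us see the formula at work. In both examples $u=1$ and
\[
\mu^*(z) \coloneqq \sup_{S \ni z}\mu(S)/v(S).
\]

\begin{example}[Powers]\label{EX:powers}
Let $F(t)=t^p$ and $G(t)=t^q$. If $(S,a_S)$ is $\lambda$-active for some $S$, that is, if $\mu(S)^{1/q}>\lambda v(S)^{1/p}$, then the integral in \eqref{EQ:goal} exceeds $1$ already over $S$.

Suppose that $p \leqslant q$. If $(S,s)$ is active, then so is $(S,a_S)$. Thus \eqref{EQ:goal} holds exactly when there are no active pairs, and
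\[
K(\mu)=\sup_S\mu(S)^{1/q}v(S)^{-1/p}.
\]
Suppose that $q<p$. Then $g_\lambda \leqslant (\lambda^{-q}\mu^*)^{1/(p-q)}$, with equality if no pair $(S,a_S)$ is active. Therefore
\[
K(\mu)=\Big(\int(\mu^*)^{q/(p-q)}\,d\mu\Big)^{1/q-1/p},
\]
which is the energy form of the condition of Videnski\u{\i} and Luecking.
\end{example}

\begin{example}[Exponential integrability]\label{EX:exp}
Let $F(t)=G(t)=e^t-1$ and let $\mu$ be a probability measure on $\B$, so that $\mu^* \geqslant 1$. We claim that
\[
H^F_v \hookrightarrow L_F(\mu)
\iff
\int(\mu^*)^\varepsilon\,d\mu<\infty \ \text{ for some } \varepsilon>0.
\]
For $\lambda \geqslant 2$ and $s>0$ we have $e^{s/2} \leqslant F(s)/F(s/\lambda)<\lambda e^s$. By the first inequality, $e^{g_\lambda} \leqslant (\mu^*)^2$. By the second, $(S,s)$ is active whenever $e^s=\mu(S)/(\lambda v(S))>1$; here $s \leqslant a_S$ because $\mu(S) \leqslant 1$. Altogether,
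\[
(\mu^*/\lambda)^{1/\lambda} \leqslant e^{g_\lambda/\lambda} \leqslant (\mu^*)^{2/\lambda},
\]
and the claim follows from Theorem~\ref{THM:main}.
\end{example}

\subsection{Bergman--Orlicz spaces}

For the standard weights, overlapping windows can be traded for the disjoint cells from Section~\ref{SUB:Bergman metric}. The truncated conjugates can then simply be added up.

\begin{theorem}\label{THM:Bergman}
Let $v=v_\alpha$ and $\mu(\Sp)=0$. Further, let $F$ and $G$ be two Young functions. Then
\[
E(\mu,u) \approx \inf\Big\{\lambda>0 \colon \sum_jv(D_j)\,\big(G_{D_j} \ominus_{a_{D_j}} F\big)(1/\lambda) \leqslant 1\Big\}.
\]
\end{theorem}

\begin{proof}
{\bf Proof of necessity.}
Suppose that $E \coloneqq E(\mu,u)$ is finite. Let $J$ be a finite set of indices and let $s_j>0$ satisfy $\sum_{j \in J}F(s_j)v(D_j) \leqslant 2$. By \eqref{EQ:Sz} and \eqref{EQ:norm-modular}, the staircase $\phi=\max_{j \in J}s_j\one_{S_{z_j}}$ has $\norm{\phi}_{F,v} \leqslant C$ for a constant $C$. Fix $\lambda>CC_1E$. The cells are disjoint and $\phi \geqslant s_j$ on $D_j$, so \eqref{EQ:transference} yields the implication
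\begin{equation}\label{EQ:cells}
\sum_{j \in J}F(s_j)v(D_j) \leqslant 2
\quad\Longrightarrow\quad
\sum_{j \in J}G_{D_j}(s_j/\lambda)v(D_j) \leqslant 1.
\end{equation}

Now assume instead that $s_j \leqslant a_{D_j}$ and $G_{D_j}(s_j/\lambda)>F(s_j)$ for $j \in J$. Then the conclusion of \eqref{EQ:cells} still holds, by induction on the size of $J$. Indeed, remove one index. By the inductive hypothesis, the remaining terms $F(s_j)v(D_j)$ add up to at most $1$. The removed term is at most $1$ as well, so \eqref{EQ:cells} applies. In particular,
\[
\sum_{j \in J}v(D_j)\big(G_{D_j}(s_j/\lambda)-F(s_j)\big) \leqslant 1.
\]
The supremum of the left-hand side over all such $J$ and $s_j$ is the series in the statement.

{\bf Proof of sufficiency.}
Suppose that the series is at most $1$, and take $f \in A(\B)$ with $\norm{f}_{F,v} \leqslant 1$. We have $\sup_{D_j}\abs{f} \preccurlyeq \av_{D(z_j,2)}\abs{f}$. By Jensen's inequality, bounded overlap and convexity, there is a constant $C$ such that the numbers $s_j \coloneqq C^{-1}\sup_{D_j}\abs{f}$ satisfy $\sum_jF(s_j)v(D_j) \leqslant 1$. In particular, $s_j \leqslant a_{D_j}$. By the definition of the truncated conjugate,
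\[
\int G\Big(\frac{u\abs{f}}{C\lambda}\Big)\,d\mu
\leqslant \sum_jv(D_j)\Big[F(s_j)+\big(G_{D_j} \ominus_{a_{D_j}} F\big)(1/\lambda)\Big]
\leqslant 2.
\]
Thus $E(\mu,u) \leqslant 2C\lambda$.
\end{proof}

The series is a convex function of $t=1/\lambda$ which vanishes at zero, so this proves Theorem~\ref{THM:B}(1).

\section{{\bf Applications}}\label{SEC:Applications}

\subsection{Compact embeddings and composition operators}

We will treat two situations together.
\begin{itemize}
\item[$\bigstar$] The measure $\mu$ is finite and lives on $\B$, and $T \colon H^F_v \to L_G(\mu)$ is the inclusion.
\item[$\bigstar$] The map $\varphi \colon \B \to \B$ is holomorphic, $v'$ is $\sigma$ or $v_\alpha$, and $T \colon H^F_v \to H^G_{v'}$ is given by $Tf=f\circ\varphi$. Here $\mu$ is the image of $v'$ under $\varphi$, extended almost everywhere to $\Sp$ by its radial limits.
\end{itemize}
Let $\mu_\rho$ be the restriction of $\mu$ to $\{z \in \cB \colon \abs{z}>\rho\}$.

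\begin{theorem}\label{THM:compact}
Let $F$ and $G$ be two Young functions. In both situations, $\norm{T} \approx K(\mu)$. Moreover, $T$ is compact if, and only if, $K(\mu_\rho) \to 0$ as $\rho \to 1^-$.
\end{theorem}

\begin{proof}
In both situations, $\norm{Tf}=\norm{f}_{G,\mu}$ for $f \in A(\B)$, and $\norm{Tf} \leqslant \liminf_{r \to 1}\norm{Tf_r}$ for $f \in H^F_v$. Thus $\norm{T}=E(\mu) \approx K(\mu)$.

A window containing $z \in \B$ has radius greater than $\sqrt{1-\abs{z}}$. So Lemma~\ref{LEM:majorant}, applied to dilations, shows that $\abs{f(z)} \leqslant C_2F^{-1}(1/V(\sqrt{1-\abs{z}}))$ for $f$ in the unit ball of $H^F_v$. By Montel's theorem, this ball is compact under locally uniform convergence. In the usual way, $T$ is then compact if, and only if, it sends every bounded sequence tending to zero locally uniformly to a norm null sequence.

For $f \in A(\B)$, and hence for all $f \in H^F_v$,
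\[
\norm{Tf} \leqslant \norm{1}_{G,\mu}\sup_{\abs{z} \leqslant \rho}\abs{f(z)}+E(\mu_\rho)\norm{f}_{H^F_v}.
\]
Together with Theorem~\ref{THM:main}, this proves that the condition is sufficient.

Suppose that the condition fails. Since $E(\mu_\rho)$ is monotone in $\rho$, there is $\eta>0$ with $E(\mu_\rho)>\eta$ for all $\rho<1$. Let $0<r<1$ and $\rho=1-r^2$. Choose $f \in A(\B)$ with $\norm{f}_{F,v} \leqslant 1$ and $\norm{f}_{G,\mu_\rho}>\eta$. Let $\mathcal{F}$ be a maximal disjoint family of windows of radius $r$. Their triples cover $\{\abs{z}>\rho\}$, so $\max_{S \in \mathcal{F}}\abs{b_S} \geqslant 16^{-N}$ there. Averaging over signs as in the proof of \eqref{EQ:transference}, we find a function
\[
f^{(r)} \coloneqq f\sum_{S \in \mathcal{F}}\varepsilon_Sb_S
\qquad\text{with}\qquad
\lVert Tf^{(r)}\rVert \geqslant 16^{-N}\eta.
\]
By Lemma~\ref{LEM:tails}, the functions $f^{(r)}$ are bounded in $H^F_v$. By \eqref{EQ:doubling}, $\mathcal{F}$ has at most $(4/r)^N$ members, and $\beta_S(z) \leqslant (r^2/(1-\abs{z}))^N$ for each of them. Thus $\sum_S\beta_S(z) \leqslant (4r/(1-\abs{z}))^N$, and $f^{(r)} \to 0$ locally uniformly as $r \to 0$. So $T$ is not compact.
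\end{proof}

\subsection{Pointwise multipliers}

Let $M(H^F_v,H^G_v)$ be the space of holomorphic $h$ for which $f \mapsto hf$ is bounded from $H^F_v$ into $H^G_v$, with the operator norm $\norm{h}_M$. For Orlicz function spaces, $M(L_F,L_G)=L_{G \ominus F}$ by \cite{LT17}, and outer functions transfer this to Hardy--Orlicz spaces on the disc. For Bergman--Orlicz spaces (see \cite{Seh18} for special cases), Theorem~\ref{THM:Bergman} suggests that only truncated conjugates should matter. It turns out that, for holomorphic $h$, the truncation can be dropped.

\begin{theorem}\label{THM:multipliers}
Let $v=\sigma$ or $v=v_\alpha$. Further, let $F$ and $G$ be two Young functions. Then $M(H^F_v,H^G_v)=H^{G \ominus F}_v$ and $\norm{h}_M \approx \norm{h}_{H^{G \ominus F}_v}$.
\end{theorem}

\begin{proof}
The inequality $G(st) \leqslant F(s)+(G \ominus F)(t)$ gives $\norm{h}_M \leqslant 2\norm{h}_{H^{G \ominus F}_v}$.

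Conversely, let $h \neq 0$ be a multiplier. Then $h \in H^G_v$, and we may take $\mu=v$ and $u=\abs{h}$ (boundary values, if $v=\sigma$). Clearly $E(v,\abs{h}) \leqslant \norm{h}_M$. By Theorem~\ref{THM:main}, there is $\lambda$ with $\norm{h}_M \leqslant \lambda \preccurlyeq \norm{h}_M$ for which \eqref{EQ:goal} holds. It is enough to find a constant $C \geqslant 1$ such that, for $v$-almost every $z$,
\begin{equation}\label{EQ:above g}\tag{$\heartsuit$}
G\Big(\frac{s\abs{h(z)}}{C\lambda}\Big) \leqslant F(s)
\qquad\text{whenever } s>g_\lambda(z) \text{ and } F(s)<\infty.
\end{equation}
Indeed, \eqref{EQ:above g} implies $(G \ominus F)(\abs{h}/(C\lambda)) \leqslant G(\abs{h}g_\lambda/\lambda)$ almost everywhere, and then \eqref{EQ:goal} gives $\norm{h}_{G \ominus F,v} \leqslant C\lambda$.

Let $z$ and $s$ be as in \eqref{EQ:above g}. If $S \ni z$, then the pair $(S,s)$ is not active. So, by Jensen's inequality,
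\begin{equation}\label{EQ:Jensen}
G\big(s\av_S\abs{h}/\lambda\big) \leqslant G_S(s/\lambda) \leqslant F(s)
\qquad\text{provided } F(s)v(S) \leqslant 1.
\end{equation}
There are three cases.

$\bigstar$ The case when $v=\sigma$. Then \eqref{EQ:Jensen} applies to all small windows centred at $z \in \Sp$. By Lebesgue's differentiation theorem (see \cite[Theorem~5.3.1]{Rud80}) and the lower semicontinuity of $G$, we get \eqref{EQ:above g} at every Lebesgue point of $\abs{h}$.

$\bigstar$ The case when $v=v_\alpha$ and $F(s)v(S_z) \leqslant 1$. Here \eqref{EQ:above g} follows from \eqref{EQ:Sz} and \eqref{EQ:Jensen}.

$\bigstar$ The case when $v=v_\alpha$ and $F(s)v(S_z)>1$. Now $S_z$ is too large to carry the height $s$, so we use thin layers near the sphere instead. Put
\[
r \coloneqq \sqrt{1-\abs{z}},
\qquad
\delta \coloneqq \frac{r^2}{2}\big(F(s)v(S_z)\big)^{-1/(1+\alpha)}<\frac{r^2}{2},
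\]
and, for $\zeta \in \Sp$,
\[
\Lambda_\zeta \coloneqq \{\rho\xi \colon \xi \in \Sp,\ d(\xi,\zeta)<r,\ 1-\delta<\rho<1\}.
\]
Then $v(\Lambda_\zeta) \approx r^{2n}\delta^{1+\alpha} \approx 1/F(s)$. Take a maximal $\sqrt{\delta}$-separated subset of $\Sp \cap S(\zeta,r)$. It has $\preccurlyeq r^{2n}\delta^{-n}$ points, and the windows of radius $2\sqrt{\delta}$ centred at them cover $\Lambda_\zeta$. Their union $O$ satisfies $v(O) \preccurlyeq r^{2n}\delta^{1+\alpha}$, so $\norm{s\one_O}_{F,v} \preccurlyeq 1$. By \eqref{EQ:transference}, $\lVert sh\one_{\Lambda_\zeta}\rVert_{G,v} \preccurlyeq \lambda$. Since $1/v(\Lambda_\zeta) \preccurlyeq F(s)$, Jensen's inequality and convexity give a constant $C'$ with
\begin{equation}\label{EQ:layers}
G\Big(\frac{s\av_{\Lambda_\zeta}\abs{h}}{C'\lambda}\Big) \leqslant F(s)
\qquad\text{for all } \zeta \in \Sp.
\end{equation}

It remains to bound $\abs{h(z)}$ by these averages. Let $1-\delta<\rho<1$ and $d(\xi,\zeta)<r$. Since $d(z,\xi) \geqslant r$, we have $d(z,\zeta) \leqslant 2d(z,\xi)$ and
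\[
d(z/\rho,\xi)^2 \geqslant \abs{\rho-\langle z,\xi\rangle} \geqslant d(z,\xi)^2-\delta \geqslant d(z,\xi)^2/2.
\]
Thus $P(z/\rho,\xi) \preccurlyeq P(z,\zeta)$. We average this over all $\zeta$ with $d(\xi,\zeta)<r$ and use Fubini's theorem to get
\begin{align*}
\abs{h(z)}
&\leqslant \int_{\Sp}P(z/\rho,\xi)\abs{h(\rho\xi)}\,d\sigma(\xi)\\
&\preccurlyeq \int_{\Sp}\frac{P(z,\zeta)}{\sigma(S(\zeta,r))}\int_{S(\zeta,r)}\abs{h(\rho\xi)}\,d\sigma(\xi)\,d\sigma(\zeta).
\end{align*}
Finally, we average over $\rho \in (1-\delta,1)$ with respect to the radial part of $v$. Since $P(z,\cdot)$ has integral $1$, we obtain $\abs{h(z)} \preccurlyeq \sup_\zeta\av_{\Lambda_\zeta}\abs{h}$. Together with \eqref{EQ:layers}, this proves \eqref{EQ:above g}.
\end{proof}

\subsection{When is one window enough?}

By \eqref{EQ:transference}, the one-window condition is always necessary. For $v=\sigma$ and $F=G$, it says that there is $\lambda>0$ with
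\begin{equation}\label{EQ:R}\tag{$\spadesuit$}
F(a_S/\lambda)\,\mu(S) \leqslant 1 \qquad\text{for all windows } S.
\end{equation}

\begin{theorem}\label{THM:one window}
Let $v=\sigma$ and let $F$ be a finite-valued Young function. Then \eqref{EQ:R} implies $H^F \hookrightarrow L_F(\mu)$ for every finite measure $\mu$ on $\B$ if, and only if,
\[
\limsup_{t \to \infty}F(2t)/F(t)<\infty.
\]
\end{theorem}

\begin{proof}
Note that $F(a_S)=1/\sigma(S)$, because $F$ is continuous.

Suppose that the upper limit is finite. Then \eqref{EQ:R} shows that $\mu(S)/\sigma(S)$ is bounded over small windows, and the finiteness of $\mu$ takes care of the others. By convexity, there are no $\lambda'$-active pairs once $\lambda'$ is large. So $K(\mu)<\infty$.

Suppose that the upper limit is infinite. Choose $t_j \to \infty$ with $F(t_j)>1$ so that $\eta_j \coloneqq F(t_j)/F(2t_j)$ satisfies
\begin{equation}\label{EQ:fast}
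F^{-1}(1/\eta_j) \geqslant jF^{-1}(2^j) \qquad (j \geqslant 1).
\end{equation}
Define $r_j$ and $\rho_j$ by $r_j^{2n}=1/F(t_j)$ and $\rho_j^{2n}=1/F(2t_j)$. Let $Z_j$ be a maximal $r_j$-separated subset of $\Sp$; it has $\approx F(t_j)$ points. Let $\mu_j$ be the uniform probability measure on $(1-\rho_j^2)Z_j$, and put $\mu \coloneqq \sum_j2^{-j}\mu_j$.

We first check \eqref{EQ:R}. Let $r_S \leqslant 2$ and $\mu_j(S)>0$. Then $r_S>\rho_j$, so $F(a_S) \preccurlyeq F(2t_j)$. By convexity, $a_S \leqslant Ct_j$ for a constant $C \geqslant 1$. If $\xi \in Z_j$ and $(1-\rho_j^2)\xi \in S$, then $\xi \in 2S$. So the counting estimates give
\[
\mu_j(S) \preccurlyeq \frac{1+(r_S/r_j)^{2n}}{F(t_j)} \approx \frac{1}{F(t_j)}+\frac{1}{F(a_S)}.
\]
For $\lambda \geqslant C$ we have $F(a_S/\lambda) \leqslant (C/\lambda)\min\{F(t_j),F(a_S)\}$. Hence all the measures $\mu_j$ satisfy \eqref{EQ:R} with one and the same $\lambda$, and so does $\mu$.

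On the other hand, the set $U_j \coloneqq \bigcup_{\xi \in Z_j}S(\xi,2\rho_j)$ satisfies $\sigma(U_j) \preccurlyeq \eta_j$ and $\mu(U_j) \geqslant 2^{-j}$. By \eqref{EQ:fast},
\[
\norm{\one_{U_j}}_{F,\sigma}
\preccurlyeq \frac{1}{F^{-1}(1/\eta_j)}
\leqslant \frac{1}{jF^{-1}(2^j)}
\leqslant \frac1j\norm{\one_{U_j}}_{F,\mu}.
\]
Since $\one_{U_j}$ is a staircase, \eqref{EQ:transference} rules out the embedding.
\end{proof}

\begin{remark}
Theorem~\ref{THM:one window} concerns boundedness, where \eqref{EQ:R} is required for \emph{some} $\lambda$. It does not conflict with the one-window criteria for compactness obtained in \cite{LLQR10} for sufficiently regular $F$, where a condition of this form is imposed on small windows for \emph{every} $\lambda$.
\end{remark}

\section{{\bf What's next?}}\label{SEC:Next}

We end with three questions which the above arguments do not answer.

\subsection{Factorization}

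Horowitz \cite{Hw77} proved that, on the disc, every function from $A^q$ is a product of a function from $A^p$ and a function from $A^r$ whenever $1/q=1/p+1/r$. Theorem~\ref{THM:multipliers} identifies the largest possible second factor in the Orlicz scale, and the factorization theorem of \cite{KT24} suggests what to expect.

\begin{problem}
Let $n=1$ and suppose that $F^{-1}(G \ominus F)^{-1}$ is comparable to $G^{-1}$ for large arguments. Is every function from $A^G_\alpha$ a product of a function from $A^F_\alpha$ and a function from $A^{G \ominus F}_\alpha$?
\end{problem}

\subsection{Calder\'on--Lozanovski\u{\i} setting}

The constructions in Lemmas~\ref{LEM:test} and \ref{LEM:majorant} do not depend on $F$, which makes them suitable for general rearrangement invariant norms. The definition of an active pair, however, relies on the additivity of the integral.

\begin{problem}
Find a counterpart of Theorem~\ref{THM:main} for Hardy spaces built on Calder\'on--Lozanovski\u{\i} spaces $X_F$, and in particular on Orlicz--Lorentz spaces.
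\end{problem}

\subsection{Derivatives}

The paper \cite{Lue91} also treats embeddings of derivatives. Lemma~\ref{LEM:covering} may replace many small windows by a large one. This preserves lower bounds for the test function, but not for its derivative.

\begin{problem}
Let $n=1$. For arbitrary Young functions $F$ and $G$, describe the measures $\mu$ for which $f \mapsto f'$ is bounded from $H^F$ into $L_G(\mu)$.
\end{problem}

\end{document}
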